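\documentclass{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\ring}{\mathcal R}
\newcommand{\algebra}{\mathcal A}
\newcommand{\delm}{\delta_{\mathcal M}}
\newcommand{\delmf}{\delta_{{\mathcal M}_{<\infty}}}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\RN}{\mathrm{RN}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\RSF}{\mathrm{RSF}}
\newcommand{\pproof}{\noindent{\bf Proof:} }
\newcommand{\qq}{\hspace*{\fill}$\Box$\medskip}

\title{\bf A short proof that the Radon-Nikodym operator is equivalent to EC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoyrup, Rojas and Weihrauch showed that on every computable measurable space the Radon-Nikodym operator $\RN$ is W-reducible to $\EC$, which turns enumerations of sets into characteristic functions, and that on the unit interval the converse reduction holds as well. We give a short proof of both statements. For the upper bound we enumerate the rational step functions that fail to reproduce the given measure to a given precision, and use $\EC$ to pick one that does not fail. This needs no martingale convergence, no Hilbert space theory and no reduction to finite measures. For the lower bound we keep the original coding idea and verify it by the independence of binary digits.
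\end{abstract}

\section{Introduction}\label{intro}

The subject of this note is the computational difficulty of the following classical result \cite[\S31]{Hal74}.

\begin{theorem}[Radon-Nikodym]\label{classical}
On a measurable space $(\Omega,\algebra)$, consider a $\sigma$-finite measure $\lambda$ and a finite measure $\mu$ vanishing on all $\lambda$-null sets (in symbols, $\mu\ll\lambda$). Exactly one $h\in L^1(\lambda)$ satisfies
\[\mu(A)=\int_A h\rmd\lambda\qquad\mbox{for every } A\in\algebra .\]
\end{theorem}

How hard is it to obtain the density $h$ from $\lambda$ and $\mu$? Hoyrup, Rojas and Weihrauch \cite{HRW11,HRW12} answered this by comparing the operator $\RN:(\lambda,\mu)\mapsto h$ with the operator $\EC$, which decides a set of natural numbers from an enumeration of it. They proved that $\RN\leq_W\EC$ on every computable measurable space. They also proved that $\EC\leq_{sW}\RN$ on the unit interval, even if $\lambda$ is Lebesgue measure, $\mu\leq\lambda$ and $\mu(\Omega)=1/2$. Their theorem is now a standard example for the degree of $\EC$ \cite[Theorem~8.9]{BGP21}.

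Most of their work goes into the upper bound, where they compute a sequence converging to $h$ and then accelerate it with $\EC$. We observe that no such sequence is needed. Good approximations of $h$ already occur in the list of all rational step functions, and a bad approximation is exposed by its integral over a single set of the generating ring. So the bad ones can be enumerated, and $\EC$ finds a good one.

Sections~\ref{rep} and~\ref{spaces} recall the setting of \cite{HRW12}. The upper bound is proved in Section~\ref{upper} and the lower bound in Section~\ref{lower}. No result of \cite{HRW11,HRW12} is used, and Theorem~\ref{classical} serves only to define $\RN$. Section~\ref{remarks} compares the argument with earlier proofs and says where its ideas come from.

\section{Representations and Reducibility}\label{rep}

We use Type Two computability \cite{Wei00}. Objects are given by {\em names} in $\Sigma^\IN$, where $\Sigma$ is a finite alphabet containing $0$ and $1$. A {\em realizer} of an operator sends each name of an admissible input to a name of the output. One writes $f\leq_W g$ if, for some computable partial functions $H$ and $K$, the map $p\mapsto K(p,G(H(p)))$ realizes $f$ whenever $G$ realizes $g$. If $K$ does not need its first argument, the reduction is {\em strong}, written $f\leq_{sW}g$.

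An {\em enumeration} is a sequence $p=0^{n_0}10^{n_1}1\ldots$ whose nonzero exponents are distinct. It names the set
\[\En(p):=\{n\in\IN\mid\mbox{the word }10^{n+1}1\mbox{ occurs in }p\}.\]
A realizer of $\EC$ sends each enumeration $p$ to the characteristic sequence of $\En(p)$. If membership in a set is semidecidable from some input, then an enumeration of the set can be computed from that input. Indeed, write $1$ and dovetail the tests; append $0^{n+1}1$ when a new member $n$ is found, and append $1$ at all other steps.

\section{Spaces, Measures and Integrable Functions}\label{spaces}

The definitions in this section are those of \cite{HRW12}.

\begin{definition}
A {\em computable measurable space} $(\Omega,\algebra,\ring,\alpha)$ consists of a set $\Omega$, a countable ring $\ring$ of subsets covering $\Omega$, the $\sigma$-algebra $\algebra$ generated by $\ring$, and a numbering $\alpha$ of $\ring$ under which union, intersection and difference are computable.
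\end{definition}

Let $\mathcal M$ consist of the measures on $\algebra$ that are finite on every set in $\ring$. A $\delm$-name of $\lambda\in\mathcal M$ lists the triples $(u,i,v)\in\IQ\times\IN\times\IQ$ with $u<\lambda(\alpha(i))<v$. Thus it provides the real numbers $\lambda(E)$, $E\in\ring$. A $\delmf$-name of a finite measure provides in addition the measure of $\Omega$.

Let $\RSF$ be the set of {\em rational step functions}, the finite sums $s=\sum_i a_i\chi_{E_i}$ with $a_i\in\IQ$ and $E_i\in\ring$, and let $t_0,t_1,\ldots$ be its canonical numbering. The number
\begin{equation}\label{step}
\int_E s\rmd\lambda=\sum_i a_i\,\lambda(E\cap E_i)
\end{equation}
is computable from $s$, $E\in\ring$ and a $\delm$-name of $\lambda$.

It is a textbook fact that $\RSF$ is dense in $L^1(\lambda)$ for the norm $\|f\|_\lambda=\int|f|\rmd\lambda$. (Integrable simple functions are dense, and for every $A\in\algebra$ of finite measure and every $\varepsilon>0$ some $E\in\ring$ has $\lambda(A\triangle E)\leq\varepsilon$ \cite[\S13, Theorem~D]{Hal74}.) This fact underlies the naming of integrable functions: a $\delta_\lambda$-name of $f\in L^1(\lambda)$ encodes a sequence $s_0,s_1,\ldots$ in $\RSF$ with $\|f-s_k\|_\lambda\leq2^{-k}$ for all $k$.

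\begin{definition}
The operator $\RN$ of a computable measurable space receives a $\delm$-name of $\lambda\in\mathcal M$ and a $\delmf$-name of a finite measure $\mu\ll\lambda$. It returns a $\delta_\lambda$-name of the density $h$ of $\mu$ with respect to $\lambda$.
\end{definition}

\section{The upper bound}\label{upper}

Fix any computable measurable space. A function with small integrals over all ring elements has small norm:

\begin{lemma}\label{test}
Let $\lambda\in\mathcal M$ and $f\in L^1(\lambda)$. If $|\int_E f\rmd\lambda|\leq\varepsilon$ for all $E\in\ring$, then $\|f\|_\lambda\leq2\varepsilon$.
\end{lemma}

\pproof For $s\in\RSF$ the disjoint sets $P=\{s>0\}$ and $N=\{s<0\}$ belong to $\ring$. Hence
\[\|s\|_\lambda=\int_P s\rmd\lambda-\int_N s\rmd\lambda
\leq\int_P f\rmd\lambda-\int_N f\rmd\lambda+\|s-f\|_\lambda
\leq2\varepsilon+\|s-f\|_\lambda .\]
Now let $s$ tend to $f$ in $L^1(\lambda)$. \qq

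\begin{theorem}\label{up}
On every computable measurable space, $\RN\leq_{sW}\EC$. In particular, $\RN\leq_W\EC$.
\end{theorem}

\pproof Given names of $\lambda$ and $\mu$, put
\[T:=\Big\{\langle n,k\rangle\ \Big|\ (\exists E\in\ring)\ \Big|\mu(E)-\int_E t_n\rmd\lambda\Big|>2^{-k-1}\Big\},\]
where $\langle\cdot,\cdot\rangle$ is the Cantor pairing function. By (\ref{step}), membership in $T$ is semidecidable from the two names. So we can compute an enumeration of $T$, and $\EC$ returns the characteristic sequence of $T$.

Let $h$ be the density. Then $\mu(E)-\int_E t_n\rmd\lambda=\int_E(h-t_n)\rmd\lambda$, and therefore
\[\|h-t_n\|_\lambda\leq2^{-k-1}\ \Longrightarrow\ \langle n,k\rangle\notin T\ \Longrightarrow\ \|h-t_n\|_\lambda\leq2^{-k},\]
the second implication being Lemma~\ref{test}. For $k=0,1,\ldots$ search for the least $n$ with $\langle n,k\rangle\notin T$ and output $t_n$. Each search ends, by the first implication and the density of $\RSF$. By the second implication, the output is a $\delta_\lambda$-name of $h$. The searches read only the answer of $\EC$, so the reduction is strong. \qq

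\section{The lower bound}\label{lower}

Take $\Omega=[0,1)$ with the canonically numbered ring $\ring$ of finite unions of dyadic intervals $[i2^{-m},(i+1)2^{-m})$, and let $\lambda_0$ be Lebesgue measure. Let $\RN_0$ be the operator $\mu\mapsto\RN(\lambda_0,\mu)$, restricted to the measures with $\mu\leq\lambda_0$ and $\mu(\Omega)=1/2$.

Write $x_1,x_2,\ldots$ for the binary digits of $x\in\Omega$, using the expansion with infinitely many zeros. Under $\lambda_0$ the digits are independent and have mean $1/2$. Each $E\in\ring$ depends only on the first $m$ digits, for some $m$ computable from an index of $E$. The intervals $I_n:=[2^{-n-1},2^{-n})$ partition $(0,1)$, and $I_n$ depends only on the first $n+1$ digits.

Following \cite{HRW12}, we record that $n$ is enumerated by letting the density oscillate on $I_n$, the faster the later $n$ appears.

\begin{theorem}\label{low}
$\EC\leq_{sW}\RN_0$.
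\end{theorem}

\pproof For a finite or infinite word $w$, let $\tau_w(n)$ be the length of the shortest prefix of $w$ in which $10^{n+1}1$ occurs, or $\infty$ if there is none. Clearly $\tau_w(n)>n+1$. With the convention $x_\infty:=1/2$, define $h_w(0):=1/2$ and
\[h_w(x):=x_{\tau_w(n)}\qquad\mbox{for }x\in I_n .\]
If $w$ is finite, then $\tau_w(n)=\infty$ for $n\geq|w|$, so $h_w$ is a rational step function computable from $w$. For an enumeration $p$, let $\mu_p$ be the measure with density $h_p$. Since $0\leq h_p\leq1$, we have $\mu_p\leq\lambda_0$.

{\em From $p$ to $\mu_p$.} Suppose $E\in\ring$ depends only on the first $m$ digits, and let $w$ be the prefix of $p$ of length $m$. We claim that
\begin{equation}\label{prefix}
\mu_p(E)=\int_E h_w\rmd\lambda_0 .
\end{equation}
It suffices to compare the integrals of $h_p$ and $h_w$ over each $E\cap I_n$. If $\tau_p(n)\leq m$ or $\tau_p(n)=\infty$, the two functions agree on $I_n$. Otherwise, on $I_n$ we have $h_w=1/2$ and $h_p(x)=x_j$ with $j=\tau_p(n)>\max(m,n+1)$. This digit is independent of $E\cap I_n$, so both integrals equal $\lambda_0(E\cap I_n)/2$. This proves (\ref{prefix}). Taking $m=0$ gives $\mu_p(\Omega)=1/2$. So $\mu_p$ is an admissible input of $\RN_0$, and by (\ref{prefix}) we can compute a $\delmf$-name of it from $p$.

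{\em From $h_p$ to $\En(p)$.} Put $c_n(f):=2^{n+1}\int_{I_n}|2f-1|\rmd\lambda_0$. Then $c_n(h_p)$ is $1$ if $n\in\En(p)$ and $0$ otherwise. If $s_0,s_1,\ldots$ is the name of $h_p$ returned by $\RN_0$, then
\[|c_n(s_{n+4})-c_n(h_p)|\leq2^{n+2}\,\|s_{n+4}-h_p\|_{\lambda_0}\leq1/4 .\]
Rounding the rational numbers $c_n(s_{n+4})$ to the nearest integer thus computes the characteristic sequence of $\En(p)$ from this name alone. \qq

Since $\lambda_0$ has a computable name, Theorems~\ref{up} and~\ref{low} give $\EC\leq_{sW}\RN_0\leq_{sW}\RN\leq_{sW}\EC$ on the unit interval.

\section{Final remarks}\label{remarks}

We know of three earlier routes to the upper bound, all described in \cite{HRW12}. The one carried out there replaces $\lambda$ by an equivalent finite measure $\nu$, builds a refining sequence of countable partitions, and invokes L\'evy's martingale convergence theorem. It then approximates the quotients $\mu(E)/\nu(E)$ without deciding whether $\nu(E)=0$, transfers the result back to $\lambda$, and accelerates the convergence with $\EC$. The second route starts from Bradley's treatment \cite{Bra89} of finite measures $\mu\leq\nu$ and extends it in stages to the general case. The third follows von Neumann's proof of Theorem~\ref{classical} and requires a uniform effective Fr\'echet-Riesz theorem; see also \cite{HRW11}. All three compute a convergent sequence before they call $\EC$. In Section~\ref{upper}, Lemma~\ref{test} replaces that whole stage.

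Our argument also uses less input. The proof in \cite{HRW12} needs $\mu(\Omega)$ to truncate its infinite partitions, whereas ours never reads this number. Hence Theorem~\ref{up} remains true when $\mu$ is given by a $\delm$-name only. That the reduction is strong is not new, since it follows from $\RN\leq_W\EC$ and the fact that $\EC$ is a cylinder \cite[Lemma~3.24]{AFR17}.

The ingredients of Section~\ref{upper} are classical. Lemma~\ref{test} is the usual comparison between the total variation of a signed measure and its supremum over sets. Choosing the first member of a dense sequence that passes countably many linear tests is the device in the standard proof of Pettis's measurability theorem \cite{Pet38}. Judging a candidate density by its integrals over a family of sets is the principle of minimum distance estimation \cite{Yat85}. What we add is the observation that these suffice for the upper bound. In Section~\ref{lower} both the coding by oscillation and the decoding by the distance from $1/2$ are due to \cite{HRW12}; we have only shortened the construction and its verification. A counterpart of the theorem in reverse mathematics, the equivalence with arithmetical comprehension, was obtained earlier by Yu \cite{Yu90}. It is a different statement, and we have not compared its proof with ours.

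\end{document}
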